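# An exact localization formula for categorical entropy, and the failure of monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bae, Choa, Jeong, Karabas and Lee bounded the categorical entropy of a functor in terms of its entropies on an invariant subcategory and on the quotient. We replace their inequalities by exact formulas. For an autoequivalence of a smooth proper category, our formula uses only the induced dynamics on the subcategory and on the quotient. We also show that their upper bound can be arbitrarily far from the true value: a zero-entropy automorphism of a smooth projective variety can have large entropy on an invariant thick subcategory. This answers their monotonicity question, and a question of J. Kim, in the negative.

## 1. Introduction

Throughout, $\mathcal C$ is an essentially small triangulated category with a split generator $G$, and $\Phi$ is an exact endofunctor. We fix a thick subcategory $\mathcal D$ with $\Phi(\mathcal D)\subset\mathcal D$ and put $\mathcal Q=\mathcal C/\mathcal D$. The induced functors are $\Phi_{\mathcal D}$ and $\Phi_{\mathcal Q}$. The parameter $t$ is any real number.

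For $X\in\operatorname{thick}(E)$, the complexity $\delta_t(E,X)$ is the infimum of $\sum_i e^{n_it}$ over all presentations of an object $X\oplus X'$ as an iterated extension of $E[n_1],\dots,E[n_r]$. For a sequence $a_n\ge0$, put
$$\operatorname{gr}(a_n)=\limsup_{n}\frac{\log a_n}{n},\qquad \operatorname{pol}(a_n)=\limsup_n\frac{\log a_n-n\operatorname{gr}(a_n)}{\log n},$$
the latter when $\operatorname{gr}(a_n)$ is finite. For $a_n=\delta_t(G,\Phi^nG)$ these are the categorical entropy $h_t(\Phi)$ of [DHKK] and the polynomial entropy $h_t^{\rm pol}(\Phi)$ of [FFO].

A category is *saturated* if it is equivalent to $\operatorname{Perf}A$ for a smooth proper dg algebra $A$ over a field $k$. Functors between such categories are assumed $k$-linear.

### Previous results

Suppose that $\mathcal D$ has a split generator. The best general result I know is [BCJKL, Theorem 1.1]:
$$h_t(\Phi_{\mathcal Q})\le h_t(\Phi)\le\max\{h_t(\Phi_{\mathcal Q}),\,h_t(\Phi_{\mathcal D})\}.\tag{1}$$
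The upper bound is attained when $\mathcal D$ is left or right admissible; see [BCJKL, §3.4] and, for autoequivalences, [Kim, Proposition 2.8].

Question (i′) of [BCJKL, §3.1] asks whether $h_t(\Phi_{\mathcal D})\le h_t(\Phi)$ always holds. This is equivalent to the upper bound always being attained. Kim [Kim, Question 1.1] asks whether entropy is the maximum of the entropies on any finite generating family of invariant subcategories.

For non-invertible functors on non-proper categories, a negative answer is implicit in [MM]. Frobenius pullback over $\mathbb F_p[[x]]$ fixes the free module, but has entropy $\log p$ on complexes with finite-length cohomology. This example does not cover autoequivalences or saturated categories.

### New results

Define
$$h_t(\Phi;\mathcal D)=\sup_{E\in\mathcal D}\operatorname{gr}\delta_t(G,\Phi^nE).$$
When the graded Hom spaces are finite-dimensional, also define
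$$\langle X,Y\rangle_t=\sum_i\dim\operatorname{Hom}(X,Y[i])\,e^{-it},\qquad \eta_t(\Phi_{\mathcal D})=\sup_{E\in\mathcal D}\operatorname{gr}\langle E,\Phi^nE\rangle_t .$$
The number $\eta_t(\Phi_{\mathcal D})$ depends only on $(\mathcal D,\Phi_{\mathcal D})$. If $\mathcal D$ has a split generator, both suprema are attained there, and both are at most $h_t(\Phi_{\mathcal D})$; see §2.

**Theorem A (exact formulas).** *The subcategory $\mathcal D$ need not have a split generator.*

1. *One always has*
$$h_t(\Phi)=\max\{h_t(\Phi_{\mathcal Q}),\ h_t(\Phi;\mathcal D)\}.$$
*If $h_t(\Phi)>h_t(\Phi_{\mathcal Q})$, there is $E\in\mathcal D$ for which the sequence $\delta_t(G,\Phi^nE)$ has $\operatorname{gr}=h_t(\Phi)$ and $\operatorname{pol}=h_t^{\rm pol}(\Phi)$.*

2. *Suppose that $\mathcal C$ is saturated and that $\Phi$ has a left adjoint $\Psi$ with $\Psi(\mathcal D)\subset\mathcal D$. Then*
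$$h_t(\Phi)=\max\{h_t(\Phi_{\mathcal Q}),\ h_{-t}(\Psi_{\mathcal Q}),\ \eta_t(\Phi_{\mathcal D})\}.$$
*If $h_t(\Phi)$ exceeds the first two terms, there is $E\in\mathcal D$ for which the sequence $\langle E,\Phi^nE\rangle_t$ has $\operatorname{gr}=h_t(\Phi)$ and $\operatorname{pol}=h_t^{\rm pol}(\Phi)$.*

Part 1 implies (1). Part 2 applies to every autoequivalence with $\Phi(\mathcal D)=\mathcal D$, taking $\Psi=\Phi^{-1}$. Its entropy is therefore determined by $(\mathcal D,\Phi_{\mathcal D})$ and $(\mathcal Q,\Phi_{\mathcal Q})$, however the two are glued.

The next theorem shows that $h_t(\Phi_{\mathcal D})$ cannot be substituted for the last term of either formula.

**Theorem B (hidden entropy).** *Let $k$ contain an element $q\ne0$ that is not a root of unity.*

1. *Let $B$ be a smooth proper dg algebra with $H^*B\neq0$, let $M$ be a perfect $B$-bimodule, and let $F=-\otimes^L_BM$. There are a saturated $\mathcal C$, an autoequivalence $\Phi$, and a subcategory $\mathcal D=\operatorname{thick}(E)$ with $\Phi(\mathcal D)\subset\mathcal D$, such that for all $t$*
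$$h_t(\Phi)=0,\qquad h_t(\Phi_{\mathcal D})=\max\{0,h_t(F)\}.$$
*If $F(B)$ split-generates $\operatorname{Perf}B$, then $\Phi(\mathcal D)=\mathcal D$.*

2. *For every integer $d\ge2$ there is a smooth projective rational variety $Y$ with the following property. Let $f(z,y)=(qz,y)$ on $\mathbb P^1\times Y$. Then $h_t(f^*)=0$, but $D^b(\mathbb P^1\times Y)$ has a thick subcategory $\mathcal D=f^*\mathcal D$, generated by one object, on which $f^*$ has entropy $\log d$ for all $t$.*

This answers Question (i′) negatively for autoequivalences of saturated categories. The generating family $\{\mathcal D,\mathcal C\}$ answers Kim's question negatively as well.

We also determine all relations among the three entropies in (1) for autoequivalences at $t=0$, and give a new case in which the upper bound is attained.

**Theorem C.** *Let $\alpha,\beta,\gamma\ge0$ satisfy $\beta\le\alpha\le\max\{\beta,\gamma\}$. There are $\mathcal C$, an autoequivalence $\Phi$, and a subcategory $\mathcal D=\Phi(\mathcal D)$ with a split generator, such that*
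$$\big(h_0(\Phi),\,h_0(\Phi_{\mathcal Q}),\,h_0(\Phi_{\mathcal D})\big)=(\alpha,\beta,\gamma).$$

**Theorem D.** *Let $\mathcal C$ be saturated and let $\mathcal D=\operatorname{thick}(E)$, where $\operatorname{Hom}(E,E[i])=0$ for all $i>0$. Then every $\Phi$ preserving $\mathcal D$ satisfies*
$$h_t(\Phi)=\max\{h_t(\Phi_{\mathcal Q}),\,h_t(\Phi_{\mathcal D})\}.$$

No admissibility is assumed in Theorem D. In §7 we apply Theorem A to Fukaya categories. In particular, we express the entropy of any product of Dehn twists through the Floer cohomology of the twisting spheres alone.

## 2. Gauges

A *$t$-gauge* on a triangulated category is an isomorphism-invariant function $\mu$ from objects to $[0,\infty)$ such that:

- $\mu(0)=0$ and $\mu(X[1])=e^t\mu(X)$;
- $\mu(X)\le\mu(X\oplus X')$;
- $\mu(Y)\le\mu(X)+\mu(Z)$ for every exact triangle $X\to Y\to Z\to X[1]$.

These are the formal properties of complexity and mass used in [DHKK] and [Ike]. The function $\delta_t(G,-)$ is a $t$-gauge. So is $\dim_tV=\sum_i\dim H^i(V)e^{-it}$ on complexes with finite-dimensional total cohomology. Composing a gauge with an exact functor gives a gauge. The pairing $\langle X,Y\rangle_t$ is a $t$-gauge in $Y$ and a $(-t)$-gauge in $X$.

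Directly from the definitions,
$$\mu(X)\le\mu(E)\,\delta_t(E,X)\qquad\text{for }X\in\operatorname{thick}(E).\tag{2}$$
Hence, for fixed $X\in\operatorname{thick}(E)$,
$$\mu(\Phi^nX)=O\big(\mu(\Phi^nE)\big),\qquad \langle X,\Phi^nX\rangle_t=O\big(\langle E,\Phi^nE\rangle_t\big).\tag{3}$$
The assertions made just before Theorem A follow from (2) and (3).

The next lemma is the estimate behind the Ext formula for entropy in [DHKK]. The symbol $\asymp$ means inequalities in both directions, with positive constants independent of $X$.

**Lemma 2.1.** *If $\mathcal C$ is saturated, then $\delta_t(G,X)\asymp\langle G,X\rangle_t$ and $\delta_{-t}(G,X)\asymp\langle X,G\rangle_t$.*

*Proof.* By (2) we may take $\mathcal C=\operatorname{Perf}A$ and $G=A$, so that $\langle G,X\rangle_t=\dim_tX$. Again by (2), $\dim_tX\le\dim_tA\cdot\delta_t(A,X)$.

Conversely, $N\mapsto\delta_t(A,X\otimes_A^LN)$ is a $t$-gauge on perfect bimodules. Its value at $A\otimes_kA$ is at most $\dim_tX$. The diagonal bimodule is perfect, so (2) gives
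$$\delta_t(A,X)\le\delta_t(A\otimes_kA,A)\,\dim_tX .$$
The second assertion is the first one applied to $\mathcal C^{\rm op}$. ∎

## 3. Proof of Theorem A

We begin with a numerical form of the lifting lemma in [BCJKL, §3.2].

**Lemma 3.1.** *Let $X\in\mathcal C$ and $c>\delta_t^{\mathcal Q}(G,X)$, where the complexity is computed in $\mathcal Q$. There are $E\in\mathcal D$ and $\kappa\ge0$ such that every $t$-gauge $\mu$ on $\mathcal C$ satisfies*
$$\mu(X)\le c\,\mu(G)+\kappa\,\mu(E).$$

*Proof.* Write $X\preceq c$ if such $E$ and $\kappa$ exist. Finitely many error terms can be combined, since $\mu(E_i)\le\mu(\bigoplus_jE_j)$.

An isomorphism $X\cong Y$ in $\mathcal Q$ is represented by a roof $X\leftarrow Z\to Y$ whose two cones $E_1,E_2$ lie in $\mathcal D$. Then
$$\mu(X)\le\mu(Y)+\mu(E_1)+\mu(E_2[-1]).$$
So the relation $X\preceq c$ depends only on the isomorphism class of $X$ in $\mathcal Q$.

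Every exact triangle of $\mathcal Q$ is isomorphic to the image of an exact triangle of $\mathcal C$. Consequently, if $X\to Y\to Z\to X[1]$ is exact in $\mathcal Q$, with $X\preceq c$ and $Z\preceq c'$, then $Y\preceq c+c'$. Also $G[n]\preceq e^{nt}$, and $X\oplus X'\preceq c$ implies $X\preceq c$.

Now apply these rules to a presentation of some $X\oplus X'$ in $\mathcal Q$ with $\sum e^{n_it}<c$. ∎

**Proposition 3.2.** *For every real $\beta>h_t(\Phi_{\mathcal Q})$ there is $E\in\mathcal D$ with the following property. For every $t$-gauge $\mu$ on $\mathcal C$, every $\gamma>\beta$ and every $s\in\mathbb R$,*
$$\mu(\Phi^nE)=O(n^se^{\gamma n})\quad\Longrightarrow\quad\mu(\Phi^nG)=O(n^se^{\gamma n}).$$

*Proof.* Choose $N\geq1$ with $\delta_t^{\mathcal Q}(G,\Phi^NG)<e^{\beta N}$. Take $E$ and $\kappa$ from Lemma 3.1, applied to $X=\Phi^NG$ and $c=e^{\beta N}$.

Put $a_n=\mu(\Phi^nG)$ and $b_n=\mu(\Phi^nE)$. The same $E$ and $\kappa$ work for all the gauges $\mu\circ\Phi^n$, so
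$$a_{n+N}\le e^{\beta N}a_n+\kappa b_n\qquad(n\ge0).$$
Iterating, we obtain a constant $\kappa'$ with
$$a_n\le\kappa'\Big(e^{\beta n}+\sum_{j=0}^ne^{\beta(n-j)}b_j\Big).$$
For $0\le j\le n$ we have $(j+1)^s\le(n+1)^s(n-j+1)^{|s|}$. Therefore
$$\sum_{j=0}^ne^{\beta(n-j)}(j+1)^se^{\gamma j}\le(n+1)^se^{\gamma n}\sum_{m\ge0}(m+1)^{|s|}e^{-(\gamma-\beta)m}.$$
The last series converges, which proves the claim. ∎

Say that $(b_n)$ *controls $(a_n)$ above $\beta$* if $b_n=O(a_n)$ and, for all $\gamma>\beta$ and all $s$, the bound $b_n=O(n^se^{\gamma n})$ implies the same bound for $a_n$. In that case
$$\operatorname{gr}(b_n)\le\operatorname{gr}(a_n)\le\max\{\beta,\operatorname{gr}(b_n)\}.\tag{4}$$
If moreover $\beta<\operatorname{gr}(a_n)<\infty$, the two sequences have the same $\operatorname{gr}$. Taking $\gamma=\operatorname{gr}(a_n)$ shows that they then have the same $\operatorname{pol}$.

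**Proof of part 1.** The quotient functor does not increase complexity, so $h_t(\Phi_{\mathcal Q})\le h_t(\Phi)$. By (3), $h_t(\Phi;\mathcal D)\le h_t(\Phi)$.

For each $\beta>h_t(\Phi_{\mathcal Q})$, Proposition 3.2 and (3) give $E\in\mathcal D$ such that $\delta_t(G,\Phi^nE)$ controls $\delta_t(G,\Phi^nG)$ above $\beta$. By (4),
$$h_t(\Phi)\le\max\{\beta,h_t(\Phi;\mathcal D)\}.$$
Letting $\beta$ decrease to $h_t(\Phi_{\mathcal Q})$, which may be $-\infty$, proves the formula. For the last assertion, choose $\beta<h_t(\Phi)$.

**Proof of part 2.** Put $a_n=\langle G,\Phi^nG\rangle_t=\langle\Psi^nG,G\rangle_t$. By Lemma 2.1, this sequence computes $h_t(\Phi)$ and $h_t^{\rm pol}(\Phi)$, and $h_t(\Phi)=h_{-t}(\Psi)$. By part 1 and (3), each of the three terms is at most $h_t(\Phi)$.

Let $\beta>\max\{h_t(\Phi_{\mathcal Q}),h_{-t}(\Psi_{\mathcal Q})\}$. Proposition 3.2 gives $E_1\in\mathcal D$ for $(\Phi,t)$ and $E_2\in\mathcal D$ for $(\Psi,-t)$. Put $E=E_1\oplus E_2$.

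Suppose that $\langle E,\Phi^nE\rangle_t=O(n^se^{\gamma n})$ with $\gamma>\beta$. We transfer this bound in three steps.

- It holds for $\langle E_2,\Phi^nE_1\rangle_t=\langle\Psi^nE_2,E_1\rangle_t$, since $E_1$ and $E_2$ are summands of $E$.
- It holds for $\langle\Psi^nG,E_1\rangle_t=\langle G,\Phi^nE_1\rangle_t$, by the proposition applied to $\Psi$ and the $(-t)$-gauge $\langle-,E_1\rangle_t$.
- It holds for $a_n$, by the proposition applied to $\Phi$ and the $t$-gauge $\langle G,-\rangle_t$.

Thus $\langle E,\Phi^nE\rangle_t$ controls $a_n$ above $\beta$. Both conclusions follow from (4) as in part 1. ∎

**Example 3.3.** None of the three terms in part 2 can be omitted. The third is needed when $\mathcal D=\mathcal C$.

For the other two, let $\mathcal C=D^b(\mathbb P^1_{\mathbb C})$ and let $\mathcal D$ consist of the complexes supported at $\infty$. Then $\mathcal Q=\operatorname{Perf}\mathbb C[z]$. Take $g(z)=z^2$ and $t=0$. On $\mathcal Q$, the functor $g^*$ fixes $\mathbb C[z]$, while $g_*$ sends it to $\mathbb C[z]^{\oplus2}$. For the skyscraper sheaf $\mathbb C_\infty$ we have $g_*\mathbb C_\infty=\mathbb C_\infty$ and $\langle\mathbb C_\infty,(g^*)^n\mathbb C_\infty\rangle_0=2$.

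For $\Phi=g_*$ the three terms are therefore $(\log2,0,0)$. For $\Phi=g^*$, whose left adjoint is $g_*(-\otimes\omega_g)$, they are $(0,\log2,0)$. I do not know whether the middle term is needed for autoequivalences.

## 4. Proof of Theorem B

We construct a subcategory modulo which a scaling automorphism acts on one object as $F$ does. The idea of forcing an isomorphism by localization is modelled on Leavitt algebras. The module used for the lower bound is modelled on the Fock representation of their Toeplitz extensions. Unadorned tensor products are over $k$.

We use two standard facts. A module over a smooth proper dg algebra is perfect exactly when its total cohomology is finite-dimensional. A triangular matrix dg algebra with smooth diagonal entries and a perfect off-diagonal bimodule is smooth [LS, Theorem 3.24].

### 4.1. The construction

Let $K$ be the Kronecker algebra. It has basis $\varepsilon_0,\varepsilon_1,a,b$, where the $\varepsilon_i$ are the vertex idempotents and $a,b\in\varepsilon_1K\varepsilon_0$. Let $\sigma$ be the automorphism that fixes $\varepsilon_0,\varepsilon_1,a$ and sends $b$ to $qb$. If $X$ has a left $K$-action, ${}^\sigma X$ denotes $X$ with $x\in K$ acting as $\sigma(x)$. Any other actions on $X$ are unchanged.

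Replace $M$ by a semi-free bimodule resolution. Put $M_n=M^{\otimes_Bn}$, with $M_0=B$, and put $m_n=\delta_t(B,M_n)$. By Lemma 2.1,
$$h_t(F)=\operatorname{gr}(m_n)=\operatorname{gr}(\dim_tM_n).\tag{5}$$

Define
$$\Lambda=K\otimes B,\qquad N={}^\sigma\Lambda\oplus(K\otimes M),\qquad A=\begin{pmatrix}\Lambda&0\\N&\Lambda\end{pmatrix},\qquad R=K^{\rm op}\otimes A.$$
The $\Lambda$-bimodule $N$ has finite-dimensional cohomology, so it is perfect. Hence $A$ and $R$ are smooth and proper.

Let $\mathcal C=\operatorname{Perf}R$. Its objects are the dg $K$-$A$-bimodules with finite-dimensional total cohomology. Define the autoequivalence
$$\Phi(X)={}^\sigma X .$$
Since ${}^\sigma K\cong K$ as left $K$-modules, $\Phi$ fixes $K\otimes Z$ up to isomorphism for every $Z\in\operatorname{Perf}A$. In particular $\Phi(R)\cong R$. Applying (2) to $\dim_t$ gives $\delta_t(R,R)=1$. Thus
$$h_t(\Phi)=0.$$

Let $P=(\Lambda\ \ 0)$ and $P'=(N\ \ \Lambda)$ be the two rows of $A$. They are $\Lambda$-$A$-bimodules. Multiplication $N\otimes_\Lambda P\to P'$ has two components,
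$$u_1:{}^\sigma P\longrightarrow P',\qquad u_2:M\otimes_BP\longrightarrow P'.$$
Let $U_r=\operatorname{Cone}(u_r)$ for $r=1,2$. We regard all these bimodules as objects of $\mathcal C$ by forgetting the left $B$-action. Put
$$E=P\oplus(K\otimes U_1)\oplus(K\otimes U_2),\qquad\mathcal D=\operatorname{thick}(E).$$
On $K\otimes U_r$, the algebra $K$ acts through the first factor only. These two summands are therefore fixed by $\Phi$.

### 4.2. Invariance and the upper bound

Write $\nu=\delta_t(E,-)$. Every $K$-$A$-bimodule $X$ has the standard resolution
$$0\to(K\varepsilon_1\otimes\varepsilon_0X)^{\oplus2}\to(K\varepsilon_0\otimes\varepsilon_0X)\oplus(K\varepsilon_1\otimes\varepsilon_1X)\to X\to0.$$
Take $X=\Phi^jU_r$ with $j\in\mathbb Z$. Twisting does not change the right $A$-modules $\varepsilon_iX$. So each of the four summands in the resolution is a summand of $K\otimes U_r$. It follows that
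$$\Phi^jU_r\in\mathcal D,\qquad\nu(\Phi^jU_r)\le2+2e^t .$$

The exact functors $-\otimes^L_B\Phi^jU_r$ and $-\otimes_B^LP$ from $\operatorname{Perf}B$ to $\mathcal C$ send $B$ into $\mathcal D$. Hence they take values in $\mathcal D$, and (2) gives
$$\nu(M_i\otimes_B\Phi^jU_r)\le(2+2e^t)m_i,\qquad\nu(M_i\otimes_BP)\le m_i.\tag{6}$$

For $i\ge0$ and $j\in\mathbb Z$, put $P_{i,j}=M_i\otimes_B\Phi^jP$. The maps $u_1$ and $u_2$ induce
$$P_{i,j+1}\longrightarrow M_i\otimes_B\Phi^jP'\longleftarrow P_{i+1,j},$$
with cones $M_i\otimes_B\Phi^jU_1$ and $M_i\otimes_B\Phi^jU_2$. Therefore
$$P_{i,j+1}\in\mathcal D\iff P_{i+1,j}\in\mathcal D.\tag{7}$$
When these objects lie in $\mathcal D$, (6) gives
$$\nu(P_{i,j+1})\le\nu(P_{i+1,j})+c\,m_i,\qquad c=(1+e^{-t})(2+2e^t).$$

Start from $P_{n,0}\in\mathcal D$ and apply this $n$ times. We find that $\Phi^nP=P_{0,n}$ lies in $\mathcal D$ and that
$$\nu(\Phi^nP)\le m_n+c\sum_{i<n}m_i .$$
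Thus $\Phi(\mathcal D)\subset\mathcal D$, and by (5),
$$h_t(\Phi_{\mathcal D})\le\max\{0,h_t(F)\}.$$

By (7), we also have $M\otimes_B\Phi^{-1}P=P_{1,-1}\in\mathcal D$. If $M$ split-generates $\operatorname{Perf}B$, it follows that $\Phi^{-1}P=B\otimes_B\Phi^{-1}P\in\mathcal D$. In that case $\Phi(\mathcal D)=\mathcal D$.

### 4.3. The lower bound

We construct a gauge on $\mathcal D$ from a module that is in general infinite-dimensional.

For $n\in\mathbb Z$, let $L_n$ be the left $K$-module with $\varepsilon_0L_n=\varepsilon_1L_n=k$, on which $a$ acts by $1$ and $b$ by $q^{-n}$. Then ${}^\sigma L_n=L_{n-1}$. Define left $\Lambda$-modules
$$V_1=\bigoplus_{n\ge0}L_n\otimes M_n,\qquad V_2=\bigoplus_{n\ge0}L_{n-1}\otimes M_n .$$

To make the column $V=\binom{V_1}{V_2}$ a left $A$-module, we need a $\Lambda$-linear chain map
$$N\otimes_\Lambda V_1={}^\sigma V_1\oplus(M\otimes_BV_1)\longrightarrow V_2 .$$
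On the first summand, use the identity ${}^\sigma V_1=V_2$. The second summand is $\bigoplus_{n\ge0}L_n\otimes M_{n+1}$. Use its inclusion as the sum of the terms of $V_2$ of positive index.

Tensoring $u_1$ and $u_2$ with $V$ over $A$ recovers these two maps. Consequently
$$P\otimes_A^LV\simeq V_1,\qquad U_1\otimes_A^LV\simeq0,\qquad U_2\otimes_A^LV\simeq L_{-1}\otimes B.\tag{8}$$

For a complex $Z$ of left $K$-modules, put
$$\operatorname{ev}(Z)=\operatorname{Cone}(b-a:\varepsilon_0Z\to\varepsilon_1Z).$$
Then $\operatorname{ev}(K)\simeq k^2$ and $\operatorname{ev}(L_0)\simeq k\oplus k[1]$. Since $q$ is not a root of unity, $\operatorname{ev}(L_n)\simeq0$ for $n\ne0$.

Consider the exact functor
$$\Theta:\mathcal C\to D(k),\qquad\Theta(X)=\operatorname{ev}(X\otimes_A^LV).$$
By (8), $\Theta(K\otimes U_1)\simeq0$ and $\Theta(K\otimes U_2)\simeq B^{\oplus4}$. For $n\ge0$ we also get
$$\Theta(\Phi^nP)\simeq\bigoplus_{i\ge0}\operatorname{ev}(L_{i-n})\otimes M_i\simeq M_n\oplus M_n[1].$$

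In particular, $\Theta(E)$ has finite-dimensional total cohomology. So $\dim_t\Theta$ is finite on $\mathcal D$ and is a $t$-gauge there. By (2),
$$\delta_t(E,\Phi^nE)\ge\frac{\dim_t\Theta(\Phi^nE)}{\dim_t\Theta(E)}=\frac{4\dim_tB+(1+e^t)\dim_tM_n}{(5+e^t)\dim_tB}.$$
Together with (5), this gives $h_t(\Phi_{\mathcal D})\ge\max\{0,h_t(F)\}$. Part 1 is proved.

### 4.4. The geometric example

Take $B=k$ and $M=k^d$. Then $h_t(F)=\log d$ and $\Phi(\mathcal D)=\mathcal D$. The algebra $A$ is now finite-dimensional and directed, and its four indecomposable projectives form a full exceptional collection.

Orlov proved that a proper pretriangulated dg category with a full exceptional collection embeds fully faithfully in the dg category of perfect complexes on a smooth projective rational variety [Orl, Theorem 5.8]. Choose such a variety $Y$ for $\operatorname{Perf}A$. Write the embedding as $-\otimes_A^LT_Y$, where $T_Y$ is a complex of $A\otimes\mathcal O_Y$-modules.

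On $\mathbb P^1$, identify $\operatorname{End}(\mathcal O\oplus\mathcal O(1))$ with $K^{\rm op}$, taking the two homogeneous coordinates as the arrows. Put $T=(\mathcal O\oplus\mathcal O(1))\boxtimes T_Y$. By the Künneth formula,
$$\iota=-\otimes^L_RT:\mathcal C\longrightarrow D^b(\mathbb P^1\times Y)$$
is fully faithful.

The map $f$ rescales one homogeneous coordinate. So $f^*T$ is $T$ with its $R$-action twisted by $\sigma^{\pm1}\otimes1$. After replacing $q$ by $q^{-1}$ in the construction if necessary, we have $f^*\iota\cong\iota\Phi$. Thus $f^*$ has entropy $\log d$ on $\iota(\mathcal D)$.

On the other hand, $f^*$ fixes the split generator $(\mathcal O\oplus\mathcal O(1))\boxtimes G_Y$, where $G_Y$ split-generates $D^b(Y)$. By Lemma 2.1, $h_t(f^*)=0$. ∎

## 5. Proof of Theorem C

Let $\mathcal V$ be the valuation ring of Hahn series $\sum_{s\ge0}c_sy^s$ with real exponents and well-ordered support. For $s>0$ put $T_s=\mathcal V/(y^s)$, and let $\mathcal T=\operatorname{thick}(T_1)\subset\operatorname{Perf}\mathcal V$. We claim that $T_s\in\mathcal T$ and
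$$s\le\delta_0(T_1,T_s)\le s+2.\tag{9}$$

For $s\le1$, the cone of $y^s:T_1\to T_1$ is $T_s\otimes^L_{\mathcal V}T_1\simeq T_s\oplus T_s[1]$. Also, $T_{s+1}$ is an extension of $T_s$ by $T_1$ for every $s>0$. These two facts give the membership and the upper bound.

The ring $\mathcal V$ is coherent, and every finitely presented torsion module is a finite sum $\bigoplus T_{s_i}$. The length $\ell(\bigoplus T_{s_i})=\sum s_i$ is the valuation of the determinant of a square presentation, so it is additive on short exact sequences. Hence $X\mapsto\sum_i\ell(H^iX)$ is a $0$-gauge on $\mathcal T$. Now (2) gives the lower bound in (9).

For $x\ge0$, let $\Sigma_x$ be the autoequivalence induced by the ring automorphism $y^s\mapsto y^{e^xs}$. It sends $T_s$ to $T_{e^xs}$. So $\Sigma_x(\mathcal T)=\mathcal T$, and by (9) its entropy on $\mathcal T$ is $x$. It fixes $\mathcal V$, so its entropy is $0$ on $\operatorname{Perf}\mathcal V$ and on the nonzero quotient $\operatorname{Perf}\mathcal V/\mathcal T$.

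Take
$$\mathcal C=\operatorname{Perf}\mathcal V\times\mathcal T\times\mathcal T,\qquad\mathcal D=\mathcal T\times\mathcal T\times0,\qquad\Phi=(\Sigma_\gamma,\Sigma_{\min\{\alpha,\gamma\}},\Sigma_\beta).$$
Complexity in a finite product lies between the maximum and the sum of the complexities in the factors. So the entropy of a product is the maximum of the entropies of its factors. Thus $h_0(\Phi_{\mathcal D})=\gamma$, $h_0(\Phi_{\mathcal Q})=\beta$, and
$$h_0(\Phi)=\max\{\min\{\alpha,\gamma\},\beta\}=\alpha .$$
For the last equality, note that $\alpha\ge\beta$, and that $\alpha>\gamma$ forces $\alpha=\beta$. ∎

## 6. Proof of Theorem D

Write $\mathcal C=\operatorname{Perf}A$. We will find a constant $c$, depending on $t$, such that
$$\delta_t(E,X)\le c\,\delta_t(A,X)\qquad\text{for all }X\in\mathcal D.\tag{10}$$
This gives $h_t(\Phi_{\mathcal D})=h_t(\Phi;\mathcal D)$, and Theorem A then finishes the proof.

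Take $E$ semi-free and put $B=\tau^{\le0}\operatorname{End}_A(E)$. By hypothesis, $B$ is quasi-isomorphic to $\operatorname{End}_A(E)$. Hence $-\otimes_B^LE:\operatorname{Perf}B\to\mathcal D$ is an equivalence. Let $S=H^0(B)/\operatorname{rad}H^0(B)$, regarded as a left $B$-module.

**Step 1.** *For $Z\in\operatorname{Perf}B$, we have $\delta_t(B,Z)\le\dim_t(Z\otimes_B^LS)$.*

This is the usual minimal-resolution estimate; compare [Kim, §4]. Let $Z\ne0$, and let $H^nZ$ be its top nonzero cohomology. Lift a projective cover of $H^nZ$ over $H^0B$ to a morphism $\Pi[-n]\to Z$, where $\Pi$ is a summand of a finite sum of copies of $B$. Let $Z'$ be its cone.

The complex $\Pi\otimes_B^LS$ is concentrated in degree $0$ and has some dimension $r\ge1$. By Nakayama's lemma, $\Pi$ is a summand of $B^{\oplus r}$. Moreover, $\Pi\otimes_B^LS$ maps isomorphically onto
$$H^n(Z\otimes_B^LS)=H^nZ\otimes_{H^0B}S.$$
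Therefore
$$\dim_t(Z\otimes^L_BS)=re^{-nt}+\dim_t(Z'\otimes^L_BS),\qquad\delta_t(B,Z)\le re^{-nt}+\delta_t(B,Z').$$
Induction on $\dim_0(Z\otimes_B^LS)$ proves the claim.

**Step 2.** *As a left $B$-module, $S$ lies in $\operatorname{thick}({}_BE)$.*

We use an approximation argument of the kind due to Bondal–Van den Bergh, Rouquier and Neeman. Put $E^\vee=\operatorname{Hom}_A(E,A)$ and $J=E^\vee\otimes_B^LS$. The module $S$ has a semi-free resolution with generators in nonpositive degrees, finitely many in each degree. So $H^*J$ is bounded above and finite-dimensional in each degree.

The exact functor $N\mapsto E\otimes_A^LN\otimes_A^LJ$ on $A$-bimodules sends $A$ to $S$ and $A\otimes A$ to $E\otimes J$. Since $A$ is smooth,
$$S\in\operatorname{thick}(E\otimes J).$$

The derived category of left $B$-modules has its standard t-structure. Call an object $Y$ *approximable* if, for every $m$, there is a morphism $Y\to Y'$ with $Y'\in\operatorname{thick}({}_BE)$ and with fibre in $D^{\le-m}$. The object $E\otimes J\simeq\bigoplus_iE\otimes H^i(J)[-i]$ is approximable, by projecting onto finitely many summands. Shifts of approximable objects are approximable.

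So are cones. Let $v:Y_1\to Y_2$ be a morphism between approximable objects, and fix $m$. Choose an approximation $Y_2\to Y_2'$ with fibre in $D^{\le-m}$. Since $Y_2'$ is bounded, we can choose an approximation $Y_1\to Y_1'$ whose fibre lies in $D^{\le-m}$ and has no nonzero maps to $Y_2'$. The composite $Y_1\to Y_2'$ then factors through some $v':Y_1'\to Y_2'$. The $3\times3$ lemma gives a morphism $\operatorname{Cone}(v)\to\operatorname{Cone}(v')$ with fibre in $D^{\le-m}$.

It follows that $S$ is a retract of an approximable object $Y$. Choose an approximation $Y\to Y'$ with fibre in $D^{\le-1}$. The retraction $Y\to S$ factors through $Y'$. So $S$ is a retract of $Y'$, which proves the claim.

**Step 3.** Write $X=Z\otimes_B^LE$. Apply Step 1, and then apply (2) to the gauge $\dim_t(Z\otimes_B^L-)$ on $\operatorname{thick}({}_BE)$. This gives
$$\delta_t(E,X)\le\dim_t(Z\otimes_B^LS)\le\delta_t({}_BE,S)\,\dim_tX .$$
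Since $\dim_tX\le\dim_tA\cdot\delta_t(A,X)$, inequality (10) follows. ∎

## 7. Application to Fukaya categories

We use the setting of [BCJKL, §3.5]. Let $W$ be a graded Weinstein manifold of finite type, of dimension at least $4$. Let $\phi$ be a compactly supported exact symplectic automorphism that preserves the background class and is graded trivially near infinity. It induces an autoequivalence $\Phi_{\mathcal W}$ of the wrapped Fukaya category $\mathcal W$.

As explained there, following Giroux–Pardon and Ganatra–Pardon–Shende, there is a smooth proper partially wrapped category $\mathcal C$ on which $\phi$ acts by an autoequivalence $\Phi$. The sum $\Delta$ of the linking discs satisfies $\Phi\Delta\cong\Delta$, and $\mathcal W\simeq\mathcal C/\operatorname{thick}(\Delta)$ compatibly with $\phi$. The quotient functor is fully faithful on closed exact Lagrangians.

We pass to split closures, which does not change complexities. Write $x^+=\max\{x,0\}$.

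**Corollary E.** *Let $\mathcal F\subset\mathcal W$ be a thick subcategory generated by any set of closed exact Lagrangian branes, and suppose $\Phi_{\mathcal W}(\mathcal F)=\mathcal F$. Then*
$$h_t(\Phi_{\mathcal W})^+=\max\big\{0,\ h_t(\Phi_{\mathcal W/\mathcal F}),\ h_{-t}(\Phi^{-1}_{\mathcal W/\mathcal F}),\ \eta_t(\Phi_{\mathcal F})\big\}.$$
*In particular, if $\phi$ is any word in the Dehn twists about Lagrangian spheres $S_1,\dots,S_r\in\mathcal W$ and their inverses, then*
$$h_t(\Phi_{\mathcal W})^+=\Big(\limsup_{n}\frac1n\log\sum_{i,j}\dim_tHF^*(S_i,\phi^nS_j)\Big)^+ .$$

*Proof.* Since $\Phi\Delta\cong\Delta$, Theorem A(1) gives $h_t(\Phi)^+=h_t(\Phi_{\mathcal W})^+$.

Regard $\mathcal F$ as a subcategory of $\mathcal C$, and let $\mathcal D=\operatorname{thick}(\mathcal F,\Delta)$. Then $\Phi(\mathcal D)=\mathcal D$, and $\mathcal C/\mathcal D$ agrees with $\mathcal W/\mathcal F$ up to split closure.

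Every object of $\mathcal D$ lies in $\operatorname{thick}(L\oplus\Delta)$ for some $L\in\mathcal F$. Because $\Phi$ is an autoequivalence fixing $\Delta$, the difference
$$\langle L\oplus\Delta,\Phi^n(L\oplus\Delta)\rangle_t-\langle L,\Phi^nL\rangle_t$$
is independent of $n$. By (3), $\eta_t(\Phi_{\mathcal D})^+=\eta_t(\Phi_{\mathcal F})^+$. Theorem A(2) now gives the first formula.

For the second, take $\mathcal F=\operatorname{thick}(\bigoplus S_i)$. We use Seidel's exact triangle [Sei] in the wrapped category, as in [BCJKL, §5.2]:
$$\operatorname{Hom}^*(S_i,X)\otimes S_i\to X\to\tau_{S_i}X\to{}$$
It shows that $\Phi_{\mathcal W}^{\pm1}X\cong X$ in $\mathcal W/\mathcal F$ for every $X$. So $\Phi_{\mathcal W}(\mathcal F)=\mathcal F$, and both quotient entropies are at most $0$. ∎

Unlike [BCJKL, Theorem 1.3], the formula for Dehn twists needs no duality or generation hypothesis, and its right side involves only closed Lagrangians. For explicit computations with one or two spherical twists, see [Ouc] and [BK].
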